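\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\tg}{\tilde\gamma}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Chiral bag stability by a complex rotation]
{The chiral bag stability theorems by a complex rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilkey and Kirsten proved that three heat and eta coefficients of an
operator $P$ of Dirac type do not depend on the angle in the chiral bag
boundary condition. With a further argument from invariant theory, they
proved that the eta function is regular at the origin. We obtain both
theorems from the fact that one resolvent coefficient is constant along
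one family of boundary problems, a complex chiral rotation which carries
$iP$ to $-iP$. No invariant theory is used, and $P$ need not anti-commute
with the chirality operator.
\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}
Let $V$ be a Hermitian vector bundle over a compact Riemannian manifold
$M$ of dimension $m$ with smooth boundary. Consider a first order operator
$T=\sum_j\sigma_j\nabla_{e_j}+\psi$ on $V$, where $\{e_j\}$ is a local
orthonormal frame and $e_m$ is the inward normal along $\partial M$. Put
$\sigma(\xi):=\sum_j\xi_j\sigma_j$. Given a smooth projection $\BB$ of
$V|_{\partial M}$, let $T_\BB$ be $T$ acting on
$\{\phi\in H^1(V):\BB\phi|_{\partial M}=0\}$. One calls $T_\BB$
\emph{parameter-elliptic} if the following conditions hold for all
$\mu\ge0$.
\begin{enumerate}
\item[(a)] If $\xi\in T^*M$ and $(\xi,\mu)\ne0$, then $i\sigma(\xi)+\mu$
is invertible.
\item[(b)] If $\zeta\in T^*\partial M$ and $(\zeta,\mu)\ne0$, then
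$\phi\mapsto\BB\phi(0)$ maps the solutions of
$(\sigma_m\partial_r+i\sigma(\zeta)+\mu)\phi(r)=0$ which decay as
$r\to\infty$ bijectively onto the range of $\BB$.
\end{enumerate}

We use the classical resolvent expansion of Seeley \cite{Se}; see also
\cite[Section 3.3]{Gr}, or \cite[Theorem 1.1]{Kr} with the trivial
covering.

\begin{theorem}\label{thm-1.1}
Let $T_\BB$ be parameter-elliptic, let
$F\in C^\infty(\operatorname{End}(V))$, and let $k>m$ be an integer. For
large $\mu$, the operator $T_\BB+\mu$ is invertible and $(T_\BB+\mu)^{-k}$
is of trace class. There are constants $b_n$ such that
$$\Tr\{F(T_\BB+\mu)^{-k}\}\sim\sum_{n=0}^\infty b_n\,\mu^{m-n-k}
\quad\text{as}\quad\mu\to\infty\,.$$
This holds uniformly in $s$ for smooth families $(T_s,F_s)$ satisfying the
hypotheses, with $\BB$ fixed and $s$ in a compact interval.
\end{theorem}

The last sentence is the usual uniformity of the parametrix construction:
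$s$ enters the symbols as an additional smooth variable, and the
ellipticity bounds are uniform by compactness.

Fix an integer $N\ge m+3$. Write $[f]$ for the coefficient of $\mu^{-N}$
in the expansion of a function $f(\mu)$, and set
$$c(T_\BB):=\big[\Tr\{(T_\BB+\mu)^{-N}\}\big]\,.$$
This coefficient obeys a well known variational principle. Versions of it
occur in Atiyah, Patodi, and Singer \cite{APS} and in Branson and \O rsted
\cite{BO}, and its heat equation form is the tool used by Gilkey and
Kirsten \cite{GK}. A dot denotes $\partial_s$.

\begin{lemma}\label{lem-1.2}
Let $T_{s,\BB}$ be a smooth parameter-elliptic family with $\BB$ fixed,
and let $R:=(T_{s,\BB}+\mu)^{-1}$.
\begin{enumerate}
\item If $\dot T_s$ has order $0$, then
$\partial_sc(T_{s,\BB})=-N\big[\Tr\{\dot T_sR^{N+1}\}\big]$.
\item If $\dot T_s=HT_s$ with $H\in C^\infty(\operatorname{End}(V))$, then
$c(T_{s,\BB})$ is constant.
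\end{enumerate}
\end{lemma}

\begin{proof}
The domain is fixed, so $\dot R=-R\dot T_sR$ in the norm of operators
$L^2\to H^1$. As $N>m$, the inclusion $H^1\subset L^2$ lies in the
Schatten class of exponent $N$. We may therefore differentiate $R^N$ in
trace norm and permute factors cyclically:
\begin{equation}\label{eqn-1.a}
\partial_s\Tr\{R^N\}=-N\Tr\{\dot T_sR^{N+1}\}\,.
\end{equation}
Integrating in $s$ and applying Theorem \ref{thm-1.1} gives (1). In case
(2), since $T_sR=1-\mu R$, the right side of (\ref{eqn-1.a}) is
$$-N\Tr\{HR^N\}+N\mu\Tr\{HR^{N+1}\}=-(N+\mu\partial_\mu)\Tr\{HR^N\}\,.$$
Both $\Tr\{HR^N\}$ and its $\mu$-derivative have expansions in powers of
$\mu$, so $\partial_\mu$ acts term by term. The operator
$N+\mu\partial_\mu$ annihilates $\mu^{-N}$. Thus this power is absent, and
integrating in $s$ gives (2).
\end{proof}

The paper is arranged as follows. In Section \ref{sect-2}, a single
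application of Lemma \ref{lem-1.2} (2) yields both the stability theorem
\cite[Theorem 2.1]{GK} and the vanishing theorem \cite[Theorem 3.1]{GK}.
Section \ref{sect-3} concerns the eta function and earlier proofs of its
regularity. Section \ref{sect-4} describes the dependence on the angle for
a general operator of Dirac type. The last section compares the argument
with that of \cite{GK}.

\section{Chiral bag boundary conditions}\label{sect-2}
From now on $M$ is oriented and $m$ is even. Let
$P=\sum_j\gamma_j\nabla_{e_j}+\psi$ be of Dirac type, so that the
$\gamma_j$ are skew-adjoint and
$\gamma_j\gamma_k+\gamma_k\gamma_j=-2\delta_{jk}$. The connection $\nabla$
and the endomorphism $\psi$ are arbitrary. The chirality operator
$\tg:=i^{m/2}\gamma_1\cdots\gamma_m$ has square $1$ and anti-commutes with
every $\gamma_j$. For $z\in\mathbb{C}$, put
$\chi_z:=-\tg e^{z\tg}\gamma_m$ on $\partial M$. Then
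\begin{equation}\label{eqn-2.a}
\chi_z\chi_w=e^{(z-w)\tg}\qquad\text{and}\qquad
\chi_z=e^{z\tg/2}\chi_0e^{-z\tg/2}\,.
\end{equation}
In particular $\chi_z^2=1$. The chiral bag condition with angle
$\theta\in\mathbb{R}$ is given by the projection
$\BB_\theta:=\frac12(1-\chi_\theta)$.

Let $A:=P_{\BB_\theta}$. The boundary problem for $A^2$ is strongly
elliptic \cite{BGKS}. Hence $e^{-tA^2}$ is a holomorphic semigroup, and for
$F\in C^\infty(\operatorname{End}(V))$ the following expansions as
$t\downarrow0$ define the coefficients under study \cite{Gi,GK}:
\begin{equation}\label{eqn-2.b}
\begin{aligned}
\Tr\{Fe^{-tA^2}\}&\sim\sum_{n=0}^\infty
a_n(F,P,\BB_\theta)\,t^{(n-m)/2},\\
\Tr\{FAe^{-tA^2}\}&\sim\sum_{n=0}^\infty
a_n^\eta(F,P,\BB_\theta)\,t^{(n-m-1)/2}\,.
\end{aligned}
\end{equation}

Set $g:=e^{\theta\tg/2}$. Since $g\gamma_jg=\gamma_j$, the operator $gPg$
is of Dirac type with the same leading symbol as $P$. The main result is
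the following.

\begin{theorem}\label{thm-2.1}
For every operator $P$ of Dirac type, every
$F\in C^\infty(\operatorname{End}(V))$, and every $\theta\in\mathbb{R}$:
\begin{enumerate}
\item $a_m(1,P,\BB_\theta)=a_m(1,gPg,\BB_0)$.
\item $a_m^\eta(1,P,\BB_\theta)=0$.
\item $a_{m-1}^\eta(F,P,\BB_\theta)=a_{m-1}^\eta(gFg,gPg,\BB_0)$.
\end{enumerate}
If $P$ and $F$ anti-commute with $\tg$, then $gPg=P$ and $gFg=F$, and so
$$\partial_\theta a_m(1,P,\BB_\theta)
=\partial_\theta a_m^\eta(1,P,\BB_\theta)
=\partial_\theta a_{m-1}^\eta(F,P,\BB_\theta)=0\,.$$
\end{theorem}

The final statement is Theorem 2.1 of \cite{GK}, and Assertion (2) is
Theorem 3.1 of \cite{GK}. For the proof, we hold $\theta$ fixed and
consider the family
$$T_z:=\tg e^{z\tg}P_{\BB_\theta}\qquad\text{for}\qquad
|\operatorname{Im}z|<\pi\,.$$

\begin{lemma}\label{lem-2.2}
Each $T_z$ is parameter-elliptic.
\end{lemma}

\begin{proof}
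The symbol $i\tg e^{z\tg}\gamma(\xi)$ has square $-|\xi|^2$, which gives
(a). The equation in (b) is
$$\partial_r\phi=K\phi\qquad\text{where}\qquad
K:=i\gamma_m\gamma(\zeta)+\mu\chi_z\,.$$
The first summand of $K$ has square $|\zeta|^2$ and anti-commutes with
every $\chi_w$. Put $\kappa:=(|\zeta|^2+\mu^2)^{1/2}>0$ and
$U:=K+\kappa\chi_\theta$. By (\ref{eqn-2.a}),
$$K^2=\kappa^2,\qquad UK=\kappa\chi_\theta U,\qquad
U^2=2\kappa\{\kappa+\mu\cosh(z-\theta)\}\,.$$
We have $\kappa\ge\mu$, and $\cosh(z-\theta)\notin(-\infty,-1]$ because
$e^{z-\theta}$ is not a negative real number. So $U$ is invertible. It
therefore maps $\ker(K+\kappa)$, the initial values of the decaying
solutions, bijectively onto $\ker(\chi_\theta+1)$, the range of
$\BB_\theta$. On $\ker(K+\kappa)$ we have $U=-2\kappa\BB_\theta$. This
gives (b).
\end{proof}

Since $e^{\pm i\pi\tg/2}=\pm i\tg$, the family contains
$T_{\pm i\pi/2}=\pm iP_{\BB_\theta}$. At these two points a Laplace
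transform expresses $c$ through the coefficients in (\ref{eqn-2.b}).

\begin{lemma}\label{lem-2.3}
Let $P$ be of Dirac type, and let $P_s$ be a smooth family of operators
with the same leading symbol as $P$. Then:
\begin{enumerate}
\item $c(\pm iP_{\BB_\theta})
=a_m(1,P,\BB_\theta)\mp i\sqrt\pi\,a_m^\eta(1,P,\BB_\theta)$.
\item $\partial_sc(iP_{s,\BB_\theta})
=-2a_{m-1}^\eta(\dot P_s,P_s,\BB_\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $\mu$ we have, on the domain of $A$,
$$(\mu\pm iA)^{-1}=(\mu\mp iA)(\mu^2+A^2)^{-1}
=\int_0^\infty(\mu\mp iA)e^{-t\mu^2}e^{-tA^2}dt\,.$$
For $j=0,1$, the operator $A^j(\mu^2+A^2)^{-(m+2)/2}$ is of trace class.
As the semigroup is holomorphic, $A^je^{-tA^2}$ thus has trace norm
$O(t^{-(m+2)/2}e^{Ct})$. Taking $k\ge m+2$ derivatives in $\mu$ supplies a
factor $O(t^{(k-1)/2})$ at $t=0$, so the differentiated integral converges
in trace norm. By Watson's lemma we may insert (\ref{eqn-2.b}):
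\begin{align*}
&(-1)^kk!\,\Tr\{F(\mu\pm iA)^{-k-1}\}\\
&\qquad\sim\sum_{n=0}^\infty\int_0^\infty\partial_\mu^k
\big\{(\mu a_n\mp it^{-1/2}a_n^\eta)e^{-t\mu^2}\big\}\,t^{(n-m)/2}dt\,.
\end{align*}
By scaling, the $n$-th term is a multiple of $\mu^{m-n-k-1}$.

For $k=N-1$, the power $\mu^{-N}$ comes from $n=m$. That term is
$(a_m\mp i\sqrt\pi\,a_m^\eta)\,\partial_\mu^{N-1}\mu^{-1}$, which proves
(1).

For $k=N$, it comes from $n=m-1$. Here $a_{m-1}$ is multiplied by
$\partial_\mu^N\sqrt\pi=0$. Since
$t^{-1}\partial_\mu e^{-t\mu^2}=-2\mu e^{-t\mu^2}$, the term equals
$\pm2i\,a_{m-1}^\eta\,\partial_\mu^{N-1}\mu^{-1}$. Hence
$$-N\big[\Tr\{iF(\mu+iA)^{-N-1}\}\big]=-2a_{m-1}^\eta(F,P,\BB_\theta)\,,$$
and (2) follows from Lemma \ref{lem-1.2} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2.1}]
We have $\partial_zT_z=\tg T_z$. By Lemma \ref{lem-2.2} and Lemma
\ref{lem-1.2} (2), applied along line segments, $c(T_z)$ is constant on the
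strip $|\operatorname{Im}z|<\pi$. By (\ref{eqn-2.a}),
$g^{-1}\BB_\theta g=\BB_0$, and so
$$g^{-1}T_{\theta+i\pi/2}\,g=g^{-1}(ig^2P_{\BB_\theta})g
=i(gPg)_{\BB_0}\,.$$
Conjugation does not change traces. The three points $z=-i\pi/2$,
$z=i\pi/2$, and $z=\theta+i\pi/2$ therefore give
\begin{equation}\label{eqn-2.c}
c(-iP_{\BB_\theta})=c(iP_{\BB_\theta})=c\big(i(gPg)_{\BB_0}\big)\,.
\end{equation}
By Lemma \ref{lem-2.3} (1), the first equality is Assertion (2). That
assertion also applies to $(gPg,\BB_0)$, so the second equality is
Assertion (1). Finally, replace $P$ by $P+sF$ in the second equality and
differentiate at $s=0$. By Lemma \ref{lem-2.3} (2), the result is
Assertion (3).
\end{proof}

\begin{remark}
Conjugation by $g$ is taken from \cite{GK}, where the idea of holding the
boundary condition fixed is attributed to Gilkey and Smith. The
perturbation $P+sF$, which leads from (1) to (3), is also from \cite{GK}.
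\end{remark}

\begin{remark}
Ivanov and Vassilevich \cite[Section 3]{IV} have studied complex chiral
angles. They ask for ellipticity in a double cone about the imaginary axis,
as the heat equation requires. They show that it fails at the angles
$\pm i\pi/2$, which give the boundary conditions of Witten and Yonekura
\cite{WY}. If $P$ anti-commutes with $\tg$, then $T_z$ is conjugate to $iP$
with the angle $\theta-z+i\pi/2$, so our family contains such a point.
Lemma \ref{lem-2.2} shows that one ray remains available there, and one ray
suffices for the resolvent.
\end{remark}

\section{Regularity of the eta function at $s=0$}\label{sect-3}
The eta function $\eta(s,P,\BB_\theta)$ is the meromorphic continuation of
$\Tr\{A(A^2)^{-(s+1)/2}\}$, the zero spectrum being omitted. By the Mellin
transform of (\ref{eqn-2.b}), it has at most a simple pole at $s=0$, with
residue $2\pi^{-1/2}a_m^\eta(1,P,\BB_\theta)$. Theorem \ref{thm-2.1} (2)
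thus reads:

\begin{corollary}
For every operator $P$ of Dirac type, $\eta(s,P,\BB_\theta)$ is regular at
$s=0$.
\end{corollary}

\begin{remark}
Up to the multiplicity of the eigenvalue $0$, the number $c(T_\BB)$ is the
value at the origin of the zeta function of $T_\BB$; see \cite{GG}. Lemma
\ref{lem-2.3} (1) is thus a form of the classical fact that the eta residue
compares the zeta values for two spectral cuts; see Wodzicki \cite{Wo}.
What we add is an explicit elliptic family joining the two cuts.

As noted in \cite{GK}, the corollary can also be deduced from the general
theory of Gilkey and Smith \cite{GS1,GS2}. Gaarde \cite{Ga} treats a
related vanishing question by $K$-theory. Ivanov, Kurkov, and Vassilevich
\cite{IKV} allow a variable angle in dimension $4$; they adapt the heat
trace variations of \cite{GK} and then invoke \cite[Theorem 3.1]{GK}.
\end{remark}

\section{The dependence on $\theta$ in general}\label{sect-4}
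Let $\psi_e:=\frac12(P+\tg P\tg)$ be the part of $P$ which commutes with
$\tg$. It has order $0$. The following formula was obtained for $\theta=0$
in \cite[Theorem 5.1 (1)]{GK}.

\begin{corollary}
For all $\theta\in\mathbb{R}$,
$$\partial_\theta a_m(1,P,\BB_\theta)
=-2a_{m-1}^\eta(\tg\psi_e,P,\BB_\theta)\,.$$
\end{corollary}

\begin{proof}
We have $gPg=P+(e^{\theta\tg}-1)\psi_e$, so
$\partial_\theta(gPg)=g\tg\psi_eg$. By Theorem \ref{thm-2.1} and Lemma
\ref{lem-2.3},
\begin{align*}
\partial_\theta a_m(1,P,\BB_\theta)
&=\partial_\theta c\big(i(gPg)_{\BB_0}\big)
=-2a_{m-1}^\eta(g\tg\psi_eg,gPg,\BB_0)\\
&=-2a_{m-1}^\eta(\tg\psi_e,P,\BB_\theta)\,.\qedhere
\end{align*}
\end{proof}

\section{Conclusions}\label{sect-5}
In \cite{GK}, the heat trace and the eta trace are varied in $\theta$
separately. The vanishing of $a_m^\eta$ then takes a further variational
formula, a deformation to a product metric, the removal of $\psi$, a local
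splitting of $V$ as a twisted spinor bundle, Weyl's theorem on orthogonal
invariants, and the invariant theory behind the local index theorem.

Here all of these steps are replaced by Equation (\ref{eqn-2.c}). Its cost
is the matrix identity in Lemma \ref{lem-2.2} and one Laplace transform.
The operator derivatives involved are those of an inverse on a fixed
domain, so no heat semigroup has to be differentiated with respect to its
generator. Of the trace expansions we use only their existence and the
uniformity in Theorem \ref{thm-1.1}; the local form of the coefficients
plays no part. The rotation does use a globally defined $\tg$, as provided
by the hypotheses of \cite[Theorems 2.1 and 3.1]{GK}. The non-orientable
variants in \cite[Section 6]{GK} are not considered here.

\end{document}
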